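\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsthm, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\def\F{\mathbb F}
\def\Ql{\mathbb Q_\ell}
\def\Kl{\operatorname{Kl}}
\def\new{\mathrm{new}}

\begin{document}

\title[Divisor sums in short intervals]{Optimal exponents for divisor sums in short intervals over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Sawin's estimate for the $k$-fold divisor function in short intervals of $\F_q[T]$ misses square-root cancellation by an amount depending on the characteristic $p$. We lower both its exponent and its constant for the interval lengths at which it is largest. If $p\equiv 1 \bmod k$, and so for the usual divisor function in every odd characteristic, we obtain the power of $q$ predicted by the Dirichlet--Piltz conjecture, which is best possible. If $k$ is a power of $p$, we find the exact exponent of the Piltz problem for each large $q$. We also show that square-root cancellation can fail when $k<p$. \end{abstract}

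\maketitle

\section{Introduction}

This paper concerns the largest possible error in the asymptotic formula for a divisor sum over a short interval of polynomials. Let $\F_q$ have characteristic $p$, let $k\geq 2$, and let $d_k(f)$ count the ordered factorizations of a monic $f\in\F_q[T]$ into $k$ monic factors. For $f$ of degree $n$ and $0\leq h<n$, put
\[ \Delta(f,h)=\sum_{\deg g<h} d_k(f+g)-\binom{n+k-1}{k-1}q^h .\]
We always write
\[ m=n-h,\qquad r=k(m-1)-n,\qquad\text{so that}\quad h+1=\frac{k-1}{k}\,n-\frac rk .\]
When $r<0$ the error vanishes (see Section~\ref{s-div}), so we assume $r\geq0$. Sawin \cite[Theorem 1.1]{S1} proved that
\begin{equation}\label{sawin} |\Delta(f,h)|\leq 3\binom{n+k-1}{k-1}(k+2)^{2n-h}\,q^{\frac12\left(h+\lfloor \frac np\rfloor-\lfloor \frac mp\rfloor+1\right)} .\end{equation}
Wan and Zhang \cite{WZ} later reduced the constant, leaving the power of $q$ unchanged.

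To state our estimate, consider powers $Q>1$ of $p$ and integers $e_0\geq0$ and $e_1,\dots,e_t\geq1$ such that
\begin{equation}\label{adm} e_0+Q\sum_{j=1}^t e_j=n,\qquad \Bigl\lceil \frac{e_0}{k}\Bigr\rceil+\sum_{j=1}^t\Bigl\lceil \frac{Qe_j}{k}\Bigr\rceil\leq m-1 .\end{equation}
Let $\delta$ be the maximum of $0$ and of all the resulting numbers $t-\lfloor m/Q\rfloor$.

\begin{theo}[Propositions \ref{first} and \ref{second}]\label{main} We have
\[ |\Delta(f,h)|\leq B\,q^{\frac12(h+\delta+1)},\qquad B=\binom{n+k-1}{k-1}\binom{n-1}{h}(k+1)^n.\]
If $p\nmid 2k$, we may instead take $B=9(3km)^r/r!$. \end{theo}

The equation in \eqref{adm} alone gives $\delta\leq\lfloor n/p\rfloor-\lfloor m/p\rfloor$, and the first value of $B$ is that of Wan and Zhang. So Theorem~\ref{main} contains the earlier bounds. The gain in the exponent comes from the inequality in \eqref{adm}. The second value of $B$ is $\exp(o(n))$ when $r=o(n)$, which is where \eqref{sawin} has its largest power of $q$.

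\begin{theo}[Corollary \ref{piltz}]\label{piltz-intro} If $p\equiv1\bmod k$, then for all $f$ and $h$, and with either value of $B$,
\[ |\Delta(f,h)|\leq B\,q^{\frac12\left(n-\lfloor \frac nk\rfloor\right)} .\]
This power of $q$ is optimal: $\Delta\bigl(T^n,\frac{k-1}{k}n-1\bigr)=(1-q^{-1})\,q^{\frac{k-1}{2k}n}$ whenever $2k\mid n$. \end{theo}

For $k=2$ the bound is of size $q^{n/4}$ in every odd characteristic, where \eqref{sawin} gives $q^{n/4+n/4p}$. For every $k\neq p$, Corollary~\ref{beta} lowers the largest exponent occurring in \eqref{sawin}.

Over the integers, the Dirichlet--Piltz conjecture asserts that the error term for $\sum_{a\leq X}d_k(a)$ is $O(X^{(k-1)/2k+\epsilon})$ \cite[Chapter XII]{Ti}. It is open for each $k\geq2$. Its analogue here is a bound uniform in $f$ and $h$, with $X=q^n$. So, for fixed $q$, let $\theta_k(q)$ be the infimum of the $\theta$ for which $\Delta(f,h)=O(q^{\theta n})$. From \eqref{sawin}, with either constant, one gets
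\[ \theta_k(q)\leq \frac{k-1}{2k}\Bigl(1+\frac1p\Bigr)+O_k\Bigl(\frac1{\log q}\Bigr).\]
This approaches the conjectured value only as $p\to\infty$.

\begin{theo}[Corollary \ref{fixedq} and Theorem \ref{wild}]\label{theta-intro}\leavevmode
\begin{enumerate}
\item If $p\equiv 1\bmod k$, then $\displaystyle 0\leq\theta_k(q)-\frac{k-1}{2k}\ll_k\Bigl(\frac{\log\log q}{\log q}\Bigr)^2$.
\item If $p\nmid 2k$, then $\displaystyle \theta_k(q)\leq\frac{k-1}{2k}\Bigl(1+\frac1p\Bigr)+\frac{3k}{q^{1/2k}\log q}$.
\item If $k$ is a power of $p$ and $q$ is large in terms of $k$, then
\[\theta_k(q)=\frac12-\frac1{k(k+1)}.\]
Moreover $\theta_2(q)=\frac13$ for every even $q$.
\end{enumerate}\end{theo}

Thus $\theta_2(q)\to\frac14$ through odd $q$, while Voronoi's exponent $\frac13$ is the truth for even $q$. For prime $q$, part (2) replaces the loss $1/\log q$ by a negative power of $q$. The lower bound in (3) is due to Sawin \cite[Proposition 1.5]{S2}, who pointed out the gap between it and \eqref{sawin}. We close that gap.

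One would most like to take $\delta=0$ for all $h$. This is possible in the analogous problem for progressions to squarefree moduli \cite{S3}, and it agrees with the variance found in \cite{KRRR}. It is false when $p\mid k$ by \cite{S2}. That paper cautiously predicts square-root cancellation, for the related twisted moments of $L$-functions, when $k<p$. For short intervals the condition $k<p$ turns out not to be enough.

\begin{theo}[Section \ref{s-fail}]\label{fail} Let $k\geq3$, let $p\geq7$ satisfy $p+1=ak$ for an integer $a$, and let $q$ be any power of $p$. There are intervals with $h$ arbitrarily large and
\[ |\Delta(f,h)|\gg_{q} q^{\frac h2(1+\eta)},\qquad \eta=\frac{p-1-2a}{p^2+1-ap}>0 .\]
Furthermore $\displaystyle\theta_k(q)\geq\frac{k-1}{2k}+\frac{(k-3)p-k-1}{2k(p^2+1)}$. \end{theo}

As $p\to\infty$ we have $\eta\sim\frac{k-2}{(k-1)p}$, so the loss $1/p$ in \eqref{sawin} has the right order of magnitude. For $k\geq4$ the last bound exceeds $\frac{k-1}{2k}$, so the congruence in Theorem~\ref{piltz-intro} cannot be dropped.

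We do not find the optimal exponent for each individual $h$, and when $h/n$ is small our exponent is no better than Sawin's. Nor do we prove that $\theta_k(q)=\frac{k-1}{2k}$ for any fixed $q$.

\vspace{10pt}

Our method follows Hast and Matei \cite{HM} and Sawin \cite{S1} in bounding cohomology by the dimension of a singular locus, and it uses Sawin's logarithmic derivative argument. Those papers work with ordered tuples of roots. We work with the $k$ factors themselves. Their variety is singular only where the least common multiple of the factors has small degree, which is a much stronger condition when $r$ is small. To improve the constant, we count Frobenius eigenvalues after a Voronoi transformation, which leaves only $r$ variables. The same transformation gives Theorem~\ref{fail}, by an argument that separates off $p$th powers in the spirit of Sawin and Shusterman \cite{SS}.

\section{Geometric setup}\label{s-geom}

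Cohomology is taken over $\overline{\F}_q$ with $\Ql$-coefficients, where $\ell\neq p$. For $f$ monic of degree $d$, write $f^*=u^df(1/u)$.

Fix $n_1,\dots,n_k\geq 0$ with sum $n$. View $\mathbb A^n$ as the space of tuples $(f_1,\dots,f_k)$ of monic polynomials of these degrees, and give the coefficient of $u^j$ in $f_i^*$ weight $j$. For $c=1+c_1u+\dots+c_mu^m$, define $Y_c\subseteq\mathbb A^n$ by
\[ (f_1\cdots f_k)^*\equiv c\mod u^{m+1}.\]
This is a system of $m$ equations of degree at most $k$. The map $(f_i)\mapsto\prod f_i$ is finite and surjective, so $Y_c$ is a complete intersection of dimension $h$. The scheme $Y_1$, given by $c=1$, is a weighted cone.

Our first lemma is a weighted form of a result of Katz \cite[Appendix]{Ho}; compare \cite[Lemma 2.4]{S1}.

\begin{lemma}\label{cone} Let $C\subseteq\mathbb A^N$ be a complete intersection of dimension $d$, stable under a linear action of $\mathbb G_m$ with positive weights. Suppose its singular locus has dimension at most $\sigma$, where $0\leq\sigma<d-1$. Then $H^i_c(C)=0$ for $d+\sigma+1<i<2d$, and $H_c^{2d}(C)=\Ql(-d)$. \end{lemma}

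\begin{proof} As $C$ is a complete intersection, $\mathcal P=\Ql[d]$ is perverse \cite[Lemma III.6.5]{KW}, and hence so is its Verdier dual $D\mathcal P$. The trace map gives a morphism $\mathcal P\to D\mathcal P(-d)$ which is an isomorphism on the smooth locus. Its cone $\mathcal K$ lies in ${}^pD^{\leq0}$ and is supported on the singular locus. So the support of $\mathcal H^i(\mathcal K)$ has dimension at most $\min(-i,\sigma)$, and therefore $H^j_c(C,\mathcal K)=0$ for $j>\sigma$. For $j>\sigma+1$ we deduce
\[ H_c^{d+j}(C)\cong H^j_c(C,D\mathcal P)(-d)\cong H^{d-j}(C)^\vee(-d).\]
The action extends to a map $\mathbb A^1\times C\to C$ that contracts $C$ to the origin, so $H^*(C)$ is the cohomology of a point. \end{proof}

\begin{lemma}\label{vandermonde} Let $e_1,\dots,e_t$ be positive integers, not all divisible by $p$, and let $M\geq0$. Let $W$ be the scheme of tuples of distinct nonzero $b_1,\dots,b_t$ with $\prod_j(1-b_ju)^{e_j}\equiv1\bmod u^{M+1}$. If $W$ is nonempty, then $t>M$ and $\dim W=t-M$. \end{lemma}

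\begin{proof} The logarithmic derivative in $u$ gives $\sum_je_jb_j^i=0$ for $1\leq i\leq M$. By the Vandermonde determinant, more than $M$ of the $e_j$ are prime to $p$. The logarithmic derivative in $b_j$ is $-e_j(u+b_ju^2+b_j^2u^3+\cdots)$. By Vandermonde again, these series span a space of dimension $M$ modulo $u^{M+1}$. So the $M$ equations defining $W$ have independent differentials. \end{proof}

\begin{lemma}\label{singular} The singular locus of $Y_1$ has dimension at most $\delta$. \end{lemma}

\begin{proof} Take a point $(f_1,\dots,f_k)$ of $Y_1$, with product $f$ and least common multiple $L$. A tangent vector to $\mathbb A^n$ is a tuple $(\dot f_i)$ with $\deg\dot f_i<n_i$, and it changes $f$ by $\dot f=f\sum_i\dot f_i/f_i$. By partial fractions, the sums $\sum_i\dot f_i/f_i$ are exactly the fractions $A/L$ with $\deg A<\deg L$. If $\deg L\geq m$, the coefficients of $T^{-1},\dots,T^{-m}$ in $A/L$ can be prescribed freely. Then so can the coefficients of $T^{n-1},\dots,T^{n-m}$ in $\dot f$, and the point is smooth.

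So at a singular point $\deg L\leq m-1$. Unless $f=T^n$, write
\[ f=T^{e_0}\prod_{j=1}^t(T-b_j)^{Qe_j}\]
with the $b_j$ distinct and nonzero, $Q\geq1$ a power of $p$, and $e_1,\dots,e_t$ not all divisible by $p$. A root of $f$ of multiplicity $e$ has multiplicity at least $\lceil e/k\rceil$ in some $f_i$, and hence in $L$. Thus \eqref{adm} holds, and in particular $t<m$.

The congruence $f^*\equiv1\bmod u^{m+1}$ says that $\prod_j(1-b_ju)^{e_j}\equiv1\bmod u^{M+1}$, where $M=\lfloor m/Q\rfloor$. Lemma~\ref{vandermonde} gives $t>M$, so $Q>1$. It also shows that the $f$ with given $Q,e_0,\dots,e_t$ form a set of dimension at most $t-\lfloor m/Q\rfloor\leq\delta$. There are finitely many such data, and $(f_i)\mapsto f$ is finite. \end{proof}

\begin{prop}\label{vanishing} Suppose $h>\delta+1$. For every $c$, we have $H^i_c(Y_c)=0$ for $h+\delta+1<i<2h$, and $H^{2h}_c(Y_c)=\Ql(-h)$. \end{prop}

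\begin{proof} Add a variable $z$ of weight $1$, and define $C\subseteq\mathbb A^{n+1}$ by $(f_1\cdots f_k)^*\equiv c(zu)\bmod u^{m+1}$. This is a weighted cone and a complete intersection of dimension $h+1$. Its section $z=0$ is $Y_1$, and scaling identifies $V=C\setminus Y_1$ with $Y_c\times\mathbb G_m$.

At a smooth point of $Y_1$, the scheme $C$ is smooth. Every component of the singular locus of $C$ is a cone, so it meets $z=0$ in codimension at most one. Hence that locus has dimension at most $\delta+1$. Lemma~\ref{cone} now applies to $Y_1$ with $\sigma=\delta$ and to $C$ with $\sigma=\delta+1$.

Excision and the K\"unneth formula give an exact sequence
\[ H_c^{i+1}(Y_1)\to H^{i+2}_c(V)=H^{i+1}_c(Y_c)\oplus H^i_c(Y_c)(-1)\to H_c^{i+2}(C)\to H_c^{i+2}(Y_1).\]
Taking $i=2h$ gives $H^{2h}_c(Y_c)=\Ql(-h)$. For $h+\delta+1<i<2h-1$, both neighbours of $H^{i+2}_c(V)$ vanish, so $H^i_c(Y_c)=0$. Finally, if $i=2h-1>h+\delta+1$, then $H^{i+2}_c(V)$ has dimension at most $1$. Since it contains $H_c^{2h}(Y_c)$, the summand $H^i_c(Y_c)(-1)$ is zero. \end{proof}

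\begin{remark} For $k=n$ and $n_1=\dots=n_k=1$, the scheme $Y_c$ is the one studied in \cite{S1}. So the corresponding $\delta$ can also replace $\lfloor n/p\rfloor-\lfloor m/p\rfloor$ in the estimates given there for the M\"obius and von Mangoldt functions. \end{remark}

\section{Divisor functions and Kloosterman sums}\label{s-div}

Let $U$ be the group of elements of $\F_q[u]/u^{m+1}$ with constant term $1$, and let $[u^j]x$ denote the coefficient of $u^j$ in $x$. With $n$ fixed, $\Delta(f,h)$ depends only on the class $c\in U$ of $f^*$, and we denote it by $\Delta_m(c)$. Put $\Delta_0=0$ and
\begin{equation}\label{newdef} \Delta_m^\new(c)=\Delta_m(c)-q^{-1}\Delta_{m-1}(c),\quad\text{so that}\quad \Delta_m(c)=\sum_{j=0}^{m-1}q^{-j}\Delta^\new_{m-j}(c).\end{equation}

For a character $\chi$ of $U$, let $A_j(\chi)$ be the sum of $\chi(g^*)$ over monic $g$ of degree $j$, and let $L(X,\chi)=\sum_jA_j(\chi)X^j$. By orthogonality,
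\begin{equation}\label{orth} \Delta_m(c)=q^{-m}\sum_{\chi\neq1}\overline{\chi}(c)\,[X^n]L(X,\chi)^k .\end{equation}
For $\chi\neq1$ we have $A_j(\chi)=0$ when $j\geq m$. This shows that $\Delta_m=0$ when $r<0$.

Call $\chi$ primitive if it is nontrivial on $1+\F_qu^m$. Restricting \eqref{orth} to primitive $\chi$ gives $\Delta_m^\new(c)$. For these characters $L(X,\chi)$ has degree $m-1$, and its inverse roots have absolute value $\sqrt q$, by Weil's theorem (see \cite[\S5]{S1}). Consequently
\begin{equation}\label{fe} A_{m-1-j}(\chi)=q^{-j}A_{m-1}(\chi)A_j(\overline\chi).\end{equation}

Fix a nontrivial additive character $\psi$ of $\F_q$. For $\lambda\in\F_q^\times$ and $y\in U$, put $\psi_\lambda(x)=\psi(\lambda[u^m]x)$ and
\[ \Kl_\lambda(y)=\sum_{\substack{x_1,\dots,x_k\in U\\ x_1\cdots x_k=y}}\psi_\lambda(x_1+\dots+x_k).\]
The next two lemmas are versions of Voronoi summation and stationary phase; compare \cite{S2}.

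\begin{lemma}\label{voronoi} We have
\[ \Delta^\new_m(c)=q^{-r-k}\sum_{\substack{G\text{ monic}\\ \deg G=r}}d_k(G)\sum_{\lambda\neq0}\Kl_\lambda(cG^*).\]
The same formula holds if $d_k(G)$ counts only those factorizations in which every factor has degree less than $m$. \end{lemma}

\begin{proof} For primitive $\chi$, \eqref{fe} gives
\[ [X^n]L(X,\chi)^k=q^{-r}A_{m-1}(\chi)^k\sum_Gd_k(G)\overline\chi(G^*).\]
This holds with either meaning of $d_k$, since $A_j(\overline\chi)=0$ for $j\geq m$.

For any $\chi$, define $\lambda_\chi$ by $\chi(1+bu^m)=\psi(-\lambda_\chi b)$. Then $\chi$ is primitive exactly when $\lambda_\chi\neq0$. Each $x\in U$ is uniquely $g^*(1+bu^m)$ with $g$ monic of degree $m-1$, and then $b=[u^m]x$. So $\sum_{x\in U}\chi(x)\psi_\lambda(x)$ equals $qA_{m-1}(\chi)$ if $\lambda=\lambda_\chi$, and vanishes otherwise. Taking $k$th powers and using orthogonality,
\[ \sum_{\lambda\neq0}\Kl_\lambda(y)=q^{k-m}\sum_{\chi\text{ primitive}}\overline\chi(y)A_{m-1}(\chi)^k. \]
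Now substitute into \eqref{orth}. \end{proof}

If $p\nmid k$, each $y\in U$ has a unique $k$th root $y^{1/k}\in U$. It is given by the binomial series, since $1/k\in\mathbb Z_p$.

\begin{lemma}\label{stationary} Put $\nu=\lfloor (m+1)/2\rfloor$.
\begin{enumerate}
\item If $p\nmid k$ and $m$ is odd, then $\Kl_\lambda(y)=q^{\nu(k-1)}\psi_\lambda(ky^{1/k})$.
\item If $p\nmid 2k$ and $m$ is even, then $\Kl_\lambda(y)=q^{\nu(k-1)}\psi_\lambda(ky^{1/k})\chi_2(\lambda)^{k-1}\Gamma$. Here $\chi_2$ is the quadratic character, and $\Gamma$ is the Gauss sum of a nondegenerate quadratic form in $k-1$ variables over $\F_p$ that depends only on $k$.
\item If $k$ is a power of $p$, then $|\Kl_\lambda(y)|\leq q^{\frac{k(m+1)}2-\frac{m}{k+1}}$. Moreover $\Kl_\lambda(y)=0$ unless $[u^j]y=0$ for all $j<\nu$ with $k\nmid j$.
\end{enumerate}\end{lemma}

\begin{proof} Multiply each $x_i$ by $1+t_i$, where $u^{m+1-\nu}\mid t_i$ and $\sum t_i=0$. This preserves the product of the $x_i$ and multiplies the summand by $\psi_\lambda(\sum x_it_i)$. Averaging over the $t_i$, we may keep only the tuples in which all $x_i$ are congruent modulo $u^\nu$. For these, $x_i^k\equiv y\bmod u^\nu$.

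If $p\nmid k$, the remaining tuples are $x_i=y^{1/k}(1+t_i)$ with $u^\nu\mid t_i$ and $\prod(1+t_i)=1$. For odd $m$ the last equation reads $\sum t_i=0$. It has $q^{\nu(k-1)}$ solutions, which gives (1).

For even $m=2\nu$, put $\tau_i=[u^\nu]t_i$. The equation reads $\sum t_i=-u^m\sum_{i<j}\tau_i\tau_j$. It forces $\sum\tau_i=0$, and it has $q^{\nu(k-1)}$ solutions for each such $\tau$. For these, $\sum x_i=ky^{1/k}+\frac12u^m\sum\tau_i^2$. The form $\frac12\sum\tau_i^2$ is nondegenerate on $\sum\tau_i=0$, which gives (2).

If $k$ is a power of $p$, the vanishing in (3) follows from $y\equiv x_1^k\bmod u^\nu$. The same averaging shows that $\Kl_\lambda(y)$ is unchanged if the $x_i$ range over all units, because $x_i(0)^k=1$ forces $x_i(0)=1$. By \cite[Corollary 1.4]{S2}, that complete sum is at most
\[ q^{\frac12\left(k(m+1)-\lceil\frac{m+1}{k+1}\rceil-\lceil\frac{m}{k+1}\rceil\right)}\]
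in absolute value, which gives (3). \end{proof}

For $p\nmid k$ and odd $m$, the two lemmas and the identity $(k-1)(m-1)=h+1+r$ give
\begin{equation}\label{exact} \Delta_m^\new(c)=q^{\frac{h+1-r}2}\sum_{\substack{G\text{ monic}\\ \deg G=r}}d_k(G)\Bigl(\mathbf 1\bigl\{[u^m](cG^*)^{1/k}=0\bigr\}-\frac1q\Bigr).\end{equation}

\section{Proofs of the main theorems}

We write $\delta(m)$ for $\delta$ when $m$ varies and $n$ is fixed.

\begin{lemma}\label{delta} For data satisfying \eqref{adm}, we have $t-\lfloor m/Q\rfloor<h/Q+1$. Furthermore:
\begin{enumerate}
\item $\delta\leq\lfloor n/p\rfloor-\lfloor m/p\rfloor$ and $\delta(m-1)\leq\delta(m)+1$.
\item If $p\equiv1\bmod k$, then $\displaystyle\delta<\frac rk-\frac{r^2}{k^2n}+1$.
\end{enumerate}\end{lemma}

\begin{proof} As $t\leq\lfloor n/Q\rfloor$, the number $t-\lfloor m/Q\rfloor$ is at most the number of multiples of $Q$ in $(m,n]$. This gives the first two inequalities. Data satisfying \eqref{adm} for $m-1$ also satisfy it for $m$, which gives the third.

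For (2), we have $Q\equiv1\bmod k$, so $k\lceil Qe/k\rceil\geq Qe+k-e$ for all $e\geq1$. Hence \eqref{adm} gives
\[ n+r=k(m-1)\geq n+kt-\frac nQ.\]
Since $\lfloor m/Q\rfloor>(n+r)/(kQ)-1$, it follows that
\[ t-\Bigl\lfloor\frac mQ\Bigr\rfloor<\frac rk\Bigl(1-\frac1Q\Bigr)+1 .\]
This suffices if $r=0$. Otherwise, average this bound and the bound $h/Q+1$ with weights $h$ and $r/k$. The result is
\[ \frac rk-\frac{(r/k)^2}{h+r/k}+1,\]
and $h+r/k<n$. Finally, the right side of (2) is positive, because $r<kn$. \end{proof}

We use two Betti number bounds of Wan and Zhang.

(a) A complete intersection in $\mathbb A^n$ cut out by $m$ equations of degree at most $k$ has total compactly supported Betti number at most $\binom{n-1}{m-1}(k+1)^n$ \cite[Theorem 1.2.2]{WZ}.

(b) Let $F$ be a Laurent polynomial in $N$ variables, and suppose the convex hull $\Pi$ of its exponents and the origin has dimension $N$. Then $\dim H^*_c(\mathbb G_m^N,\mathcal L_\psi(F))\leq2^NN!\operatorname{vol}\Pi$ \cite[\S1.3]{WZ}.

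The older bounds of Katz \cite{Ka} and Adolphson and Sperber \cite{AS} would serve equally, with larger constants.

Bound (b) remains true if $\Pi$ is any convex body that contains the exponents, the origin, and $N+1$ affinely independent lattice points. Indeed, a monomial change of variables splits off the variables on which $F$ does not depend, each contributing a factor $2$. And forming a pyramid with a lattice apex does not decrease the normalized volume of a lattice polytope.

\begin{prop}\label{first} Theorem~\ref{main} holds with the first value of $B$. \end{prop}

\begin{proof} With $c$ the class of $f^*$, we can write $\Delta(f,h)$ as the sum of $|Y_c(\F_q)|-q^h$ over the $\binom{n+k-1}{k-1}$ tuples $(n_1,\dots,n_k)$. Let $B_0=\binom{n-1}{h}(k+1)^n$. By Deligne's theorem \cite{De}, the eigenvalues of Frobenius on $H^i_c$ have absolute value at most $q^{i/2}$.

If $h>\delta+1$, the trace formula, Proposition~\ref{vanishing} and (a) bound each term by $B_0q^{(h+\delta+1)/2}$. If $h\leq\delta+1$, the same bound holds because $0\leq|Y_c(\F_q)|\leq B_0q^h$. \end{proof}

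\begin{prop}\label{second} If $p\nmid2k$, Theorem~\ref{main} holds with $B=9(3km)^r/r!$. \end{prop}

\begin{proof} Let $E_v$ be $\Delta_m^\new(c)$ computed over $\F_{q^v}$, and put $R=q^{(h+\delta+1)/2}$. Proposition~\ref{first} and Lemma~\ref{delta}(1) give $E_v=O(R^v)$, with a constant independent of $v$. We claim that $E_v=\sum_{i=1}^{N}\pm\gamma_i^v$, with signs and complex numbers $\gamma_i$ independent of $v$, and with $N\leq6(3km)^r/r!$.

Fix $r_1,\dots,r_k<m$ with sum $r$. For $G_i$ monic of degree $r_i$, put
\[ F=k\,[u^m](cG_1^*\cdots G_k^*)^{1/k}.\]
This is a polynomial of weighted degree at most $m$ in $r$ variables. The weights $w_1,\dots,w_r$ are at most $m$, and their product is $\prod r_i!$.

By Lemmas \ref{voronoi} and \ref{stationary}, the contribution of $(r_1,\dots,r_k)$ to $E_v$ is a factor $\pm\gamma^v$ times either $S_1$ or $S_2-S_1$. Here $S_j$ is the sum of $\psi(\operatorname{Tr}\lambda^jF)$ over $(\mathbb G_m\times\mathbb A^r)(\F_{q^v})$, and we have used the Hasse--Davenport relation for $\Gamma$.

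Split $\mathbb A^r$ into coordinate tori, indexed by subsets $I\subseteq\{1,\dots,r\}$. On such a torus, the exponents of $\lambda^jF$ lie in the simplex with vertices $0$, $(j,0)$ and $(j,\frac m{w_i}\mathbf e_i)$ for $i\in I$. Its normalized volume is $j\prod_{i\in I}m/w_i$. By (b), the number of eigenvalues needed for $S_1$ and $S_2$ together is at most
\[ 3\sum_I2^{|I|+1}\prod_{i\in I}\frac m{w_i}=6\prod_{i=1}^r\Bigl(1+\frac{2m}{w_i}\Bigr)\leq\frac{6(3m)^r}{\prod r_i!}.\]
Summing over $(r_1,\dots,r_k)$ proves the claim.

Cancel equal $\gamma_i$ that carry opposite signs. Each remaining nonzero $\gamma_i$ gives a pole of $\sum_vE_vX^v$ at $1/\gamma_i$, so $|\gamma_i|\leq R$. Hence $|\Delta_m^\new(c)|\leq6R(3km)^r/r!$.

Apply this with $m-j$ in place of $m$. Then $h$ becomes $h+j$ and $r$ becomes $r-kj$, while $\delta(m-j)\leq\delta+j$. By \eqref{newdef},
\[ |\Delta_m(c)|\leq6R\sum_{i=0}^r\frac{(3km)^i}{i!}\leq 9R\,\frac{(3km)^r}{r!},\]
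since $r\leq km$. \end{proof}

\begin{corollary}\label{piltz} Theorem~\ref{piltz-intro} holds. \end{corollary}

\begin{proof} By Lemma~\ref{delta}(2), the integer $h+\delta+1$ is less than $\frac{k-1}kn+1$. So it is at most $n-\lfloor n/k\rfloor$. In the example, $m=n/k+1$ is odd and $r=0$. Hence $\Delta_{m-1}=0$, and the value of $\Delta_m(1)$ is given by \eqref{exact}. \end{proof}

\begin{corollary}\label{beta} For any $k$ and $p$, let
\[ \beta=\inf_{Q,e}\frac{(Q+1)\lceil Qe/k\rceil-Q}{Q^2e},\]
where $Q>1$ runs over powers of $p$ and $e$ over positive integers. Then $|\Delta(f,h)|\leq Bq^{\frac12(n-\lfloor\beta n\rfloor)}$. We have $\beta>0$, and $1-\beta<\frac{k-1}k(1+\frac1p)$ unless $k=p$. If $p\nmid k$, then $1-\beta\leq\frac{k-1}k+\frac{k-2}{kp}$. \end{corollary}

\begin{proof} Taking $e=k$ shows that $\beta\leq1/k$. So $h+1\leq(1-\beta)n$, which handles $\delta=0$. For data satisfying \eqref{adm},
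\[ \Bigl(1+\frac1Q\Bigr)(m-1)-t\geq\frac{e_0}k+\sum_j\Bigl(\Bigl(1+\frac1Q\Bigr)\Bigl\lceil\frac{Qe_j}k\Bigr\rceil-1\Bigr)\geq\beta n.\]
Hence $h+1+t-\lfloor m/Q\rfloor<(1-\beta)n+1$, which gives the estimate.

Each ratio in the definition of $\beta$ is positive. It is at least $\frac1k-\frac{k-e}{kQe}$, with equality only if $k\mid Qe$. So all but finitely many of the ratios exceed $1/2k$, and $\beta>0$. Next, $\frac{k-e}{kQe}\leq\frac{k-1}{2kp}$ unless $(Q,e)=(p,1)$, which gives the strict inequality for $k\neq p$. If $p\nmid k$ and $e<k$, then $\lceil Qe/k\rceil\geq(Qe+1)/k$, so the ratio is at least $\frac1k-\frac{k-e-1}{kQe}$. \end{proof}

\begin{corollary}\label{fixedq} Parts (1) and (2) of Theorem~\ref{theta-intro} hold. \end{corollary}

\begin{proof} Since $\delta\leq h/p+1$ and $m\leq n$, Proposition~\ref{second} gives
\[ |\Delta(f,h)|\leq9q^{\frac{k-1}{2k}(1+\frac1p)n+\frac12}\,\frac{(3knq^{-1/2k})^r}{r!}.\]
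The last factor is at most $\exp(3knq^{-1/2k})$, which proves (2).

The lower bound in (1) is the example in Theorem~\ref{piltz-intro}. For the upper bound put $x=r/n$, and use Lemma~\ref{delta}(2) and $r!\geq(r/3)^r$ to get
\[ |\Delta(f,h)|\leq9q^{\frac{k-1}{2k}n+\frac12}\exp\Bigl(n\Bigl(x\log\frac{9k}x-\frac{x^2\log q}{2k^2}\Bigr)\Bigr).\]
The inner bracket is negative once $x$ exceeds a large multiple, depending on $k$, of $\log\log q/\log q$. For smaller $x$ it is $O_k((\log\log q)^2/\log q)$. \end{proof}

\begin{theo}\label{wild} Part (3) of Theorem~\ref{theta-intro} holds. \end{theo}

\begin{proof} Put $\theta=\frac12-\frac1{k(k+1)}$. When $r=0$, only the tuple $n_1=\dots=n_k=m-1$ contributes to $\Delta$. By \cite[Proposition 1.5]{S2}, its contribution is $\gg_{q,k}q^{(\frac k2-\frac1{k+1})(m+1)}$ for some $f$. So $\theta_k(q)\geq\theta$ for every $q$.

For the upper bound we use the divisor bound $d_k(G)\ll_{q,k,\epsilon}q^{\epsilon\deg G}$, and consider two ranges.

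First suppose $m\leq kn/(k^2-k+1)$, so that $r\leq(1-1/k)m$. Put $\rho=\min(r,\nu-1)$. By Lemma~\ref{stationary}(3), a polynomial $G$ contributes to Lemma~\ref{voronoi} only if $[u^j](cG^*)=0$ for all $j\leq\rho$ with $k\nmid j$. Each of these equations determines $[u^j]G^*$ from the earlier coefficients. So at most $q^{r-(1-1/k)\rho}$ polynomials contribute. As $k(m+1)=n+r+2k$, we get
\[ |\Delta^\new_m(c)|\ll q^{\frac n2-\frac m{k+1}+\frac r2-(1-\frac1k)\rho+\epsilon n}.\]
Here $\frac r2-(1-\frac1k)\rho\leq1$. This is clear if $\rho=r$, and otherwise it follows from $\rho\geq m/2-1$. Since $m>n/k$, we obtain $\Delta_m^\new(c)\ll q^{(\theta+\epsilon)n}$. The same holds for all smaller $m$, and hence for $\Delta_m(c)$ by \eqref{newdef}.

In the remaining range, $h<(k-1)^2n/(k^2-k+1)$. For $k=2$ this says $h<n/3$, and the trivial bound $q^{h+\epsilon n}$ finishes the proof for every $q$.

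For general $k$ we use Proposition~\ref{first}. If $\delta=0$, or if $\delta$ is attained with $Q\geq k$, then Lemma~\ref{delta} gives
\[ h+\delta\leq\Bigl(1+\frac1k\Bigr)h+1\leq\frac{(k-1)^2(k+1)}{k(k^2-k+1)}\,n+1.\]
The coefficient of $n$ is less than $2\theta$, because $(k-1)(k+1)^2<(k+2)(k^2-k+1)$. If instead $\delta$ is attained with $Q\leq k/2$, then $t\leq m-1$ gives
\[ h+\delta\leq n-\frac mQ\leq\Bigl(1-\frac2{k^2}\Bigr)n,\]
and again the coefficient is less than $2\theta$. Since $B\ll_k n^k(2k+2)^n$, we get $\Delta_m(c)\ll q^{\theta n}$ once $q$ is large in terms of $k$. \end{proof}

\section{Failure of square-root cancellation}\label{s-fail}

The relation $p+1=ak$ shows that $y^{1/k}=y^a(y^{-1/k})^p$ for $y\in U$. So a $k$th root is a low power of $y$ multiplied by a $p$th power. We use this to make many terms of \eqref{exact} positive at once.

\begin{proof}[Proof of Theorem~\ref{fail}] Let $s$ be a large integer, and put $r=(p-1)s$ and $D=as+1$. Thus $D+ar=aps+1$.

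Let $G$ be monic of degree $r$. We ask for $P\in\F_q[u]$ of degree at most $D$ such that $P\,(G^*)^a$ has no monomial whose exponent is divisible by $p$. This imposes $D$ linear conditions on $D+1$ coefficients, so there is a solution $P\neq0$. By the pigeonhole principle, a single $P\neq0$ works for at least $q^{r-D-1}$ choices of $G$.

Write this $P$ as a scalar multiple of $u^jP_1$, with $P_1(0)=1$. Choose an odd $m\equiv-j\bmod p$ with $aps+1<m\leq aps+1+2p$, and put $n=k(m-1)-r$. Then
\[ n=(p^2+1)s+O_p(1),\qquad h=(p^2+1-ap)s+O_p(1).\]

We average \eqref{exact} over $c=(P_1y^p)^k$, where $y$ ranges over $U$. For fixed $G$, the element $z=y(G^*)^{-1/k}$ is uniformly distributed in $U$, and $(cG^*)^{1/k}=P_1(G^*)^az^p$. Because $P_1(G^*)^a$ has degree less than $m$,
\[ [u^m](cG^*)^{1/k}=\sum_{1\leq i\leq m/p}\bigl([u^i]z\bigr)^p\,[u^{m-pi}]\bigl(P_1(G^*)^a\bigr).\]
If the coefficients $[u^{m-pi}](P_1(G^*)^a)$ all vanish, the bracket in \eqref{exact} is $1-1/q$. Otherwise the displayed sum is uniformly distributed in $\F_q$, and the bracket has average $0$.

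By our choice of $P$ and $m$, the first case occurs for at least $q^{r-D-1}$ polynomials $G$. So for some $c$,
\[ \Delta_m^\new(c)\geq\Bigl(1-\frac1q\Bigr)q^{\frac{h+1-r}2+r-D-1}\gg_q q^{\frac12\left(h+(p-1-2a)s\right)}.\]
By \eqref{newdef}, one of $|\Delta_m(c)|$ and $|\Delta_{m-1}(c)|$ is at least half as large. This gives the first claim, and $\eta>0$ because $2a\leq\frac23(p+1)<p-1$. The second claim follows from
\[ \frac{p^2+p-ap-2a}{p^2+1}=\frac{k-1}k+\frac{(k-3)p-k-1}{k(p^2+1)}. \qedhere\]
\end{proof}

\end{document}
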